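# Optimal reconstruction range of displaced single photons attained via finitely many factorial moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many orders of the factorial moments are needed to reconstruct the photon statistics of a single photon displaced by $\alpha$, when no model of the state enters the reconstruction. At large displacements a sharp threshold appears at the order $3|\alpha|^2$, also in the presence of mode mismatch and finitely many higher photon-number contributions. Below it no method can succeed, because the same moments belong to states with almost only even and almost only odd photon numbers. Above it we give an explicit reconstruction that certifies its own error, and this error decays at the best possible exponential rate. The usual truncated series needs the order $2e|\alpha|^2$. We further find the shape of the transition and the precision required of the moments.

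## 1. Introduction

The photon statistics of a displaced state give access to phase space, since their parity is proportional to a value of the Wigner function [1, 2]. When the detection efficiency is low, a convenient starting point is the set of normalized factorial moments

$$
g^{(m)}=\frac{\langle n^{(m)}\rangle}{\langle n\rangle^m},\qquad n^{(m)}=n(n-1)\cdots(n-m+1), \tag{1}
$$

which are unaffected by loss [3]. Together with a calibrated mean photon number they yield $\langle n^{(m)}\rangle$ up to the highest resolved order $N$.

Laiho, Avenhaus and Silberhorn [4] measured these moments for displaced single photons up to $N=4$. They estimated the photon statistics $\varrho(n)$ with the truncated series

$$
\varrho_{\rm tr}(n)=\sum_{m=n}^{N}\frac{(-1)^{m-n}}{n!\,(m-n)!}\langle n^{(m)}\rangle \tag{2}
$$

and inferred the reliable range $\langle n\rangle\lesssim1.3$ from the onset of artifacts. This leaves open how the range grows with $N$, and whether it is limited by the series or by the information contained in the moments. Later work, partly reviewed in [5], has selected a distribution by maximizing the entropy [6], assumed a Gaussian state [7], or drawn conclusions from a single correlation function [8]. For click statistics, Fiurášek [9] obtained assumption-free bounds by numerical linear programming and observed that the uncertainty of the parity grows with the displacement.

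The same problem is familiar outside optics. The partial sums in Eq. (2) are the Bonferroni bounds [10], and the optimal bounds solve a linear program [11]. For the vacuum contribution of a Poissonian distribution, this program is a model problem of sieve theory studied by Selberg [12] and Brady [13]. There, the order needed for a positive lower bound is asymptotically twice the mean. Related bounds on a single probability are known for binomial moments [14]. We borrow two ideas from this literature: weighting an inclusion–exclusion bound with a squared polynomial, and building counterexamples from perturbations of alternating sign [12]. To our knowledge, the order needed for the complete distribution or for its parity has not been determined, even for a coherent state.

Here, we solve this problem at large displacements. With $\lambda=|\alpha|^2$, we show that $N$ moments essentially fix the photon-number contributions below $n=N-2\lambda$ and leave those above it undetermined. Since the distribution is concentrated near $n=\lambda$, the threshold lies at $N=3\lambda$. The optimal reconstruction range is therefore $\langle n\rangle\simeq N/3$, whereas Eq. (2) reaches $N/(2e)$.

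In Sec. 2 we construct bounds on the photon statistics that hold for every state. In Sec. 3 we evaluate them for imperfect displaced single photons and find other states with exactly the same moments. In Sec. 4 we show that the two constructions meet, and we deduce the reconstruction range.

## 2. Bounding photon statistics via factorial moments

We call a photon-number distribution $q$ *compatible* if its factorial moments agree with those of $\varrho$ up to the order $N$. The remaining ambiguities of the statistics and of the parity are

$$
\Delta_N=\sup_{q,q'}\frac12\sum_n|q(n)-q'(n)|,\qquad
\Omega_N=\sup_{q,q'}\frac12\sum_n(-1)^n[q(n)-q'(n)], \tag{3}
$$

where $q$ and $q'$ run over the compatible distributions. Both lie between zero and one. By the triangle inequality, every reconstruction from the moments alone has a worst-case error of at least $\Delta_N/2$ in total variation distance, and of at least $\Omega_N$ in the parity.

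For now, let $\lambda>0$ be a free parameter and $p(n)=e^{-\lambda}\lambda^n/n!$. We repeatedly use

$$
\sum_n p(n)\,n^{(m)}z^n=(\lambda z)^m e^{\lambda(z-1)}. \tag{4}
$$

The Charlier polynomials $C_d(x)=\sum_i\binom di x^{(i)}(-\lambda)^{-i}$ obey

$$
\sum_j p(j)C_d(j)z^j=(1-z)^de^{\lambda(z-1)},\qquad
C_d(-k-1)=\frac{\lambda^{k+1}}{k!}\int_0^\infty u^k(1+u)^de^{-\lambda u}\,du, \tag{5}
$$

as is verified term by term. Differentiating the first identity at $z=1$ shows that $C_d$ is orthogonal, with the weight $p$, to all polynomials of lower degree.

For integers $n,k,d\ge0$ we introduce

$$
R_{n,k,d}(x)=(-1)^k\binom xn\binom{x-n-1}{k}\left[\frac{C_d(x-n-k-1)}{C_d(-k-1)}\right]^2. \tag{6}
$$

This polynomial has the degree $n+k+2d$. If this does not exceed $N$, its mean value is a known linear combination of the measured moments. It equals one at $x=n$ and vanishes at the other integers from $0$ to $n+k$. At all larger integers it is zero or has the sign $(-1)^k$. Hence every compatible distribution satisfies

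$$
q(n)\ge\langle R_{n,k,d}\rangle\quad(k\text{ odd}),\qquad q(n)\le\langle R_{n,k,d}\rangle\quad(k\text{ even}). \tag{7}
$$

The choice $d=0$, $k=N-n$ gives Eq. (2), because $\sum_{i\le k}(-1)^i\binom{x-n}{i}=(-1)^k\binom{x-n-1}{k}$.

Our reconstruction instead uses $d=\lceil\lambda\rceil$. For $n<N-2d$ we let $k$ be the odd one of the two numbers $N-n-2d-1$ and $N-n-2d$, and we set

$$
\varrho_-(n)=\max\{0,\langle R_{n,k,d}\rangle\}. \tag{8}
$$

For $n\ge N-2d$ we set $\varrho_-(n)=0$. Two distributions that both dominate $\varrho_-$ differ in total variation by at most the unassigned weight $U_N$. Thus,

$$
\Omega_N\le\Delta_N\le U_N,\qquad U_N=1-\sum_n\varrho_-(n). \tag{9}
$$

Any completion of $\varrho_-$ to a normalized distribution is therefore a reconstruction with the error bound $U_N$, which is calculated from the moments themselves. A poor choice of $\lambda$ may loosen this bound but cannot invalidate it.

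Next, we evaluate the accuracy of Eq. (7). We write $\varrho(n)=p(n)r(n)$ and $s=k+1$. Only the points $x=n+s+j$ with $j\ge0$ contribute to the error, and at these points

$$
p(x)\binom xn\binom{x-n-1}{k}=p(n)\,\frac{e^\lambda\lambda^{s}}{k!}\,\frac{p(j)}{j+s}.
$$

Further, $[C_d(j)-C_d(-s)]/(j+s)$ is a polynomial of degree less than $d$. Orthogonality and Eq. (5) then give

$$
\sum_j\frac{p(j)C_d(j)^2}{j+s}=C_d(-s)\sum_j\frac{p(j)C_d(j)}{j+s}=C_d(-s)\,e^{-\lambda}\int_0^1u^k(1-u)^de^{\lambda u}\,du.
$$

Combining these relations, we obtain the exact error

$$
|\langle R_{n,k,d}\rangle-\varrho(n)|=p(n)\,\varepsilon_{k,d}\,
\frac{\sum_j\omega(j)\,r(n+s+j)/(j+s)}{\sum_j\omega(j)/(j+s)}, \tag{10}
$$

in which $\omega(j)=p(j)C_d(j)^2\lambda^d/d!$ and

$$
\varepsilon_{k,d}=\frac{\int_0^1u^k(1-u)^de^{\lambda u}\,du}{\int_0^\infty u^k(1+u)^de^{-\lambda u}\,du}. \tag{11}
$$

The central estimate is that, for $d\ge\lambda$,

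$$
\varepsilon_{k,d}\le B(k+2\lambda),\qquad B(\nu)=\min_{y\ge1}\;y^{-\nu}e^{\lambda(y-1/y)}. \tag{12}
$$

The function $B$ is nonincreasing, and it equals one for $\nu\le2\lambda$ because $y-1/y\ge2\ln y$.

To prove Eq. (12), we note that Eq. (11) decreases with real $d$, so that we may take $d=\lambda$. The integrands of the numerator and the denominator are then $f_-$ and $f_+$, where $f_\pm(u)=u^k[(1\pm u)e^{\mp u}]^\lambda$. For $k=0$ the claim follows from $f_-\le f_+$ on $[0,1]$.

For $k\ge1$ the minimum in Eq. (12) is attained at the $y>1$ that solves $\lambda(y-1)^2/y=k$. The points $u_+=y-1$ and $u_-=1-1/y$ obey $\lambda u_\pm^2/(1\pm u_\pm)=k$. Since $uf_\pm'/f_\pm=k-\lambda u^2/(1\pm u)$, we find for $0<t<1/u_-$ that

$$
t\frac{d}{dt}\ln\frac{f_-(tu_-)}{f_+(tu_+)}=kt^2\left[\frac{1+u_+}{1+tu_+}-\frac{1-u_-}{1-tu_-}\right].
$$

This is positive for $t<1$ and negative for $t>1$. Therefore,

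$$
\frac{f_-(tu_-)}{f_+(tu_+)}\le\frac{f_-(u_-)}{f_+(u_+)}=y^{-k-2\lambda}e^{\lambda(y-1/y)}=B(k+2\lambda).
$$

Multiplying by $f_+(tu_+)$ and integrating over $t$ yields $\varepsilon_{k,\lambda}\le(u_-/u_+)B(k+2\lambda)$. As $u_-<u_+$, Eq. (12) follows.

## 3. Modeling displaced single photons and states with equal moments

We adopt the description of imperfections used in [4]. The source emits the mixture $\sum_{l=0}^L\sigma_l|l\rangle\langle l|$, and its mode overlap with the reference beam is $\mathcal M\in[0,1]$. From now on $\lambda=|\alpha|^2$, so that $\lambda\le\langle n\rangle\le\lambda+L$. The model only specifies the states on which we test the reconstruction. The compatible distributions remain unrestricted.

The matched mode is displaced by $\beta=\sqrt{\mathcal M}\alpha$. By normal ordering, its generating function for the input $|l\rangle$ is

$$
e^{(z-1)|\beta|^2}\langle l|e^{(z-1)\beta\hat a^\dagger}z^{\hat n}e^{(z-1)\beta^*\hat a}|l\rangle .
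$$

The background contributes the factor $e^{(1-\mathcal M)\lambda(z-1)}$. Expanding the exponentials, we get

$$
G(z)=\sum_n\varrho(n)z^n=e^{\lambda(z-1)}h(z),\qquad
h(z)=\sum_{l=0}^L\sigma_l\sum_{i=0}^l\binom li\frac{(\mathcal M\lambda)^i}{i!}z^{l-i}(z-1)^{2i}. \tag{13}
$$

The phase of $\alpha$ drops out, so phase averaging has no effect. If $h_i$ are the coefficients of $h$, Eq. (4) shows that $r(n)=\sum_ih_i\,n^{(i)}/\lambda^i$ is a polynomial of degree at most $2L$. For the ideal displaced single photon, $h(z)=z+\lambda(z-1)^2$ and $r(n)=(n-\lambda)^2/\lambda$.

For $x\ge0$, Eq. (13) gives $\sum_i|h_i|x^i\le H(x)$ with $H(x)=[(1+\lambda)(1+x)^2]^L$. Together with the Leibniz rule, this yields

$$
r(n)\le H(n/\lambda),\qquad |G^{(m)}(z)|\le\lambda^m|e^{\lambda(z-1)}|\,H(1+m/\lambda)\quad(|z|=1). \tag{14}
$$

We also have $\langle n^{(m)}\rangle\ge\lambda^m$, since $h(1)=1$ and $h$ has nonnegative Taylor coefficients at $z=1$. Finally, $|h(z)|\le(1+\lambda|z-1|^2)^L$ on the unit circle, so Fourier inversion gives

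$$
\max_n\varrho(n)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-2\lambda\sin^2(\theta/2)}[1+4\lambda\sin^2(\theta/2)]^L\,d\theta=O(\lambda^{-1/2}). \tag{15}
$$

We now bound the last factor in Eq. (10). The weight $\omega(j)$ equals $|\langle j|\hat D(\alpha)|d\rangle|^2$, the photon statistics of a displaced Fock state [15], and is thus normalized. We replace $r$ by its increasing majorant from Eq. (14). An increasing and a decreasing function of $j$ have a nonpositive covariance, so the factor is at most

$$
\sum_j\omega(j)H\!\left(\frac{n+s+j}{\lambda}\right)=\frac{(1+\lambda)^L}{\lambda^{2L}}\left\|(\hat n_\alpha+n+s+\lambda)^L|d\rangle\right\|^2,
$$

where $\hat n_\alpha=(\hat a^\dagger+\alpha^*)(\hat a+\alpha)$. This operator adds at most one photon. On states with fewer than $d+L$ photons its norm is at most $(\sqrt{d+L}+\sqrt\lambda)^2\le2(d+L+\lambda)$. Since $n+k+2d\le N$, the factor does not exceed

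$$
A=\left[(1+\lambda)\left(3+\frac{N+2L+1}{\lambda}\right)^2\right]^L. \tag{16}
$$

The value of $k$ chosen in Eq. (8) satisfies $k+2\lambda\ge N-n-3$. Equations (10) and (12) therefore give

$$
0\le\varrho(n)-\varrho_-(n)\le A\,p(n)\,B(N-n-3)\qquad(n<N-2\lceil\lambda\rceil). \tag{17}
$$

The neighboring even value of $k$ provides an upper bound on $\varrho(n)$ with the same accuracy.

To see what the moments leave undetermined, we employ the Bessel functions of integer order. They are generated by $e^{\lambda(z-1/z)}=\sum_mJ_m(2\lambda)z^m$. Writing $[z^\nu]$ for the coefficient of $z^\nu$, we find from Eq. (4) that

$$
\sum_n(-1)^np(n)\,n^{(m)}J_{\nu-n}(2\lambda)=[z^\nu]\,(-\lambda z)^me^{-\lambda}e^{-\lambda/z}=0\qquad(\nu>m). \tag{18}
$$

Thus, the sequence $(-1)^np(n)J_{\nu-n}(2\lambda)$ annihilates every polynomial of degree less than $\nu$. If $\nu\ge\nu_0=N+2L+1$, this includes $r(n)\,n^{(m)}$ for all $0\le m\le N$.

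Now let $c_\nu$ be bounded real coefficients for which

$$
b(n)=\sum_{\nu\ge\nu_0}c_\nu J_{\nu-n}(2\lambda)\quad\text{satisfies}\quad|b(n)|\le1. \tag{19}
$$

The order of the sums may be exchanged because $\sum_m|J_m(2\lambda)|<\infty$. Hence

$$
q_\pm(n)=\varrho(n)\,[1\pm(-1)^nb(n)] \tag{20}
$$

are nonnegative, normalized and exactly compatible. Inserting them into Eq. (3), we arrive at

$$
\Omega_N\ge\sum_n\varrho(n)\,b(n). \tag{21}
$$

## 4. Analytical investigation of the reconstruction range

Our main result consists of two statements. We fix $L$, let $\lambda\to\infty$, and denote by $X_N$ any of the three quantities $\Omega_N$, $\Delta_N$ and $U_N$. First, uniformly for $N/\lambda$ in any bounded interval,

$$
\boxed{\,X_N=\sum_{n>N-2\lambda}\varrho(n)+O(\lambda^{-1/8}).\,} \tag{22}
$$

Second, for $N=\lfloor c\lambda\rfloor$ with a fixed $c>3$,

$$
\boxed{\,X_N=e^{-\lambda\Gamma(c)+O(\ln\lambda)},\qquad
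\Gamma(c)=c\ln\frac{c+\sqrt{c^2-8}}4-\sqrt{c^2-8}+1>0.\,} \tag{23}
$$

The error terms are uniform in $\mathcal M$ and $\sigma_l$. By Eq. (9), it suffices in each case to bound $U_N$ from above and $\Omega_N$ from below.

We begin with the upper bound in Eq. (22) and put $w=\lceil\lambda^{3/8}\rceil$. According to Eq. (17), the terms with $n\le N-2\lambda-w$ contribute at most $A\,B(2\lambda+w-3)$ to $U_N=\sum_n[\varrho(n)-\varrho_-(n)]$. Choosing $y=e^\tau$ with $\tau=\lambda^{-1/3}$ in Eq. (12) gives

$$
B(2\lambda+w-3)\le e^{-(w-3)\tau+2\lambda(\sinh\tau-\tau)}=O\big(e^{-\lambda^{1/24}}\big).
$$

This contribution is negligible, since $A=O(\lambda^L)$. Each remaining term is at most $\varrho(n)$. By Eq. (15), those with $N-2\lambda-w<n\le N-2\lambda$ add up to $O(w/\sqrt\lambda)=O(\lambda^{-1/8})$, which proves the upper bound.

For the lower bound we shape $b(n)$ into a smoothed step. Let $F$ be the cumulative distribution function of the sum of four independent variables, each uniform on $\{0,\dots,w-1\}$. Then $F(x)=0$ for $x<0$ and $F(x)=1$ for $x\ge4w$. The increments are

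$$
F(x)-F(x-1)=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)e^{ix\theta}d\theta,\qquad
|\chi(\theta)|=\left|\frac{\sin(w\theta/2)}{w\sin(\theta/2)}\right|^4\le\min\left\{1,\Big(\frac{\pi}{w\theta}\Big)^4\right\}.
$$

The coefficients $c_\nu=F(\nu-\nu_0)$ produce the function $b_0(n)=\sum_mJ_m(2\lambda)F(n+m-\nu_0)$. We compare it with the step shifted by $m_0=\lfloor2\lambda\rfloor$. Summing the increments gives

$$
F(x+m)-F(x+m_0)=\frac1{2\pi}\int_{-\pi}^\pi\chi(\theta)e^{i(x+1)\theta}\,\frac{e^{im\theta}-e^{im_0\theta}}{e^{i\theta}-1}\,d\theta .
$$

We multiply by $J_m(2\lambda)$ and use $\sum_mJ_m(2\lambda)e^{im\theta}=e^{2i\lambda\sin\theta}$. With $|e^{i\theta}-1|\ge2|\theta|/\pi$ and $|2\lambda\sin\theta-m_0\theta|\le|\theta|+\lambda|\theta|^3/3$, we obtain for all $n$

$$
|b_0(n)-F(n+m_0-\nu_0)|\le\xi,\qquad
\xi=\frac14\int_{-\pi}^\pi|\chi(\theta)|\left(1+\frac{\lambda\theta^2}3\right)d\theta=O\!\left(\frac1w+\frac\lambda{w^3}\right). \tag{24}
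$$

Thus $\xi=O(\lambda^{-1/8})$, and $b=b_0/(1+\xi)$ satisfies Eq. (19). It is at least $-\xi$ everywhere and at least $1-2\xi$ for $n\ge\nu_0-m_0+4w=N-2\lambda+O(w)$. Equations (21) and (15) now complete the proof of Eq. (22). Beyond this edge, $q_+$ moves almost all of the weight to even photon numbers and $q_-$ moves it to odd ones.

Next, we derive Eq. (23). For $n\ge N-2\lceil\lambda\rceil$ we have $B(N-n-3)=1$. Together with Eq. (17), this gives $U_N\le\sum_n[Ap(n)+\varrho(n)]\,B(N-n-3)$. Using one value of $y$ in all terms, we obtain

$$
U_N\le[A+h(y)]\;y^{3-N}e^{\lambda(2y-1-1/y)}\qquad(y\ge1), \tag{25}
$$

which holds for every $N$ and every displacement. The choice $y_c=(c+\sqrt{c^2-8})/4$ obeys $2y_c-1/y_c=\sqrt{c^2-8}$ and yields the upper bound in Eq. (23). The exponent is positive, because $\Gamma(3)=0$ and $\Gamma'(c)=\ln y_c>0$ for $c>3$.

For the lower bound we take $b(n)=J_{\nu_0-n}(2\lambda)$, which is allowed since $|J_m(2\lambda)|\le1$. Equation (21) becomes

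$$
\Omega_N\ge e^{-\lambda}[z^{\nu_0}]\,h(z)e^{2\lambda z-\lambda/z}=\sum_ih_i\,\zeta_{\nu_0-i},\qquad
\zeta_\nu=e^{-\lambda}2^{\nu/2}J_\nu(2\sqrt2\lambda). \tag{26}
$$

Debye's formula [16] states that $J_\nu(\nu\,\mathrm{sech}\,a)\sim e^{\nu(\tanh a-a)}/\sqrt{2\pi\nu\tanh a}$ as $\nu\to\infty$, uniformly for $a$ in compact subsets of $(0,\infty)$. It applies because $c>2\sqrt2$. For $\nu=c\lambda+O(1)$ it gives

$$
\zeta_\nu\sim\frac{e^{-\lambda\Gamma(\nu/\lambda)}}{\sqrt{2\pi\lambda}\,(c^2-8)^{1/4}},\qquad\frac{\zeta_{\nu-1}}{\zeta_\nu}\to y_c .
$$

Each of the finitely many polynomials $z^{l-i}(z-1)^{2i}$ in Eq. (13) therefore contributes $\zeta_{\nu_0}y_c^{l-i}(y_c-1)^{2i}[1+o(1)]$ to Eq. (26). These contributions are positive and carry nonnegative weights. Consequently, $\Omega_N\ge\zeta_{\nu_0}h(y_c)[1+o(1)]$. Since $h(y_c)\ge1$, Eq. (23) is proved.

The threshold now follows directly. The distribution $\varrho$ has the mean $\lambda+O(1)$ and the variance $O(\lambda)$. Hence the ambiguities tend to their maximal value of one if $N/\lambda\to c<3$, and to zero if $c>3$. We can also resolve the transition. For a single photon with the overlap $\mathcal M$, Eq. (13) shows that the characteristic function of $(n-\lambda)/\sqrt\lambda$ tends to $(1-\mathcal M\theta^2)e^{-\theta^2/2}$. For $N=3\lambda+t\sqrt\lambda+O(1)$, Eq. (22) then gives

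$$
X_N\to\frac12\,\mathrm{erfc}\!\left(\frac t{\sqrt2}\right)+\mathcal M\,\frac{t\,e^{-t^2/2}}{\sqrt{2\pi}}. \tag{27}
$$

The mode overlap changes the shape of the transition but not its position.

We now compare this range with that of the truncated series. Setting $d=0$ and $k=N-n$ in Eq. (6), we find its total error

$$
S_N=\sum_{n=0}^N|\varrho_{\rm tr}(n)-\varrho(n)|=\frac1{N!}\sum_{n=0}^N\binom Nn\sum_{x>N}\varrho(x)\frac{x^{(N+1)}}{x-n}.
$$

From $1\le x-n\le x$ and the Cauchy–Schwarz inequality we get

$$
\frac{2^N}{N!}\,\frac{\langle n^{(N+1)}\rangle^2}{\langle n^{(N+2)}\rangle+(N+1)\langle n^{(N+1)}\rangle}\le S_N\le\frac{2^N}{N!}\langle n^{(N+1)}\rangle. \tag{28}
$$

The moments lie between $\lambda^m$ and $\lambda^mH(1+m/\lambda)$. For $N=\lfloor c\lambda\rfloor$, Stirling's formula therefore gives $S_N=e^{\lambda c\ln(2e/c)+O(\ln\lambda)}$. Throughout $3<c<2e$, the error of Eq. (2) grows exponentially while that of Eq. (8) decays exponentially. For example, take the ideal displaced single photon with $\lambda=50$ and $N=200$. Equation (28) gives $S_N>10^{27}$, whereas Eq. (25) with $y=1+1/\sqrt2$ gives $U_N<3\times10^{-3}$.

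A more modest gain is present already at $N=4$. The ideal state with $\lambda=1$ has $\langle n\rangle=2$ and the moments $2,5,10,17$. Equation (2) returns the unphysical value $\varrho_{\rm tr}(3)=-7/6$, and its last two partial sums for the vacuum give only $-1/6\le\varrho(0)\le13/24$. Our polynomials are $R_{0,1,1}=(1-x)(3-x)^2/9$ and $R_{0,2,1}=(x-1)(x-2)(4-x)^2/32$. From the same moments they certify $1/9\le\varrho(0)\le15/32$, the true value being $1/e$.

Finally, we consider the precision of the moments. Suppose that those of a distribution $q$ differ from those of $\varrho$ by at most $\delta\lambda^m$ for $m\le N$. We expand the polynomial in Eq. (8) as $R(x)=\sum_ma_mx^{(m)}/\lambda^m$. By Eq. (4),

$$
\sum_ma_mz^m=e^{\lambda(1-z)}\sum_xp(x)R(x)z^x .
$$

Equation (10) with $r=1$ gives $\sum_xp(x)|R(x)|=p(n)(1+\varepsilon_{k,d})\le2p(n)$. On the unit circle the right-hand side is thus at most $2e^{2\lambda}p(n)$ in modulus. Parseval's identity and the Cauchy–Schwarz inequality yield $\sum_m|a_m|\le2\sqrt{N+1}\,e^{2\lambda}p(n)$. Applying Eq. (7) with the moments of $q$, we find $q(n)\ge\varrho_-(n)-2\sqrt{N+1}\,e^{2\lambda}\delta\,p(n)$ for all $n$. Summing the positive parts of $\varrho(n)-q(n)$ gives

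$$
\frac12\sum_n|q(n)-\varrho(n)|\le U_N+2\sqrt{N+1}\;e^{2\lambda}\,\delta. \tag{29}
$$

No method can avoid the factor $e^{2\lambda}$. The distributions $\varrho(n)[1\pm(-1)^n]/[1\pm G(-1)]$ have the parities $\pm1$ and the moments

$$
\frac{\langle n^{(m)}\rangle\pm(-1)^mG^{(m)}(-1)}{1\pm G(-1)}.
$$

For $m\le N$, Eq. (14) gives $\langle n^{(m)}\rangle\le A\lambda^m$ and $|G^{(m)}(-1)|\le Ae^{-2\lambda}\lambda^m$. Once $Ae^{-2\lambda}\le1/2$, both distributions therefore match the moments of $\varrho$ within $\delta=4A^2e^{-2\lambda}$. At any fixed $c>3$, a relative precision of $e^{-2\lambda}$ is thus necessary and sufficient for a reconstruction of fixed accuracy, up to powers of $\lambda$.

## 5. Conclusions

We found the range in which finitely many factorial moments determine the photon statistics and the parity of displaced single photons. With $N$ orders it extends to $\langle n\rangle\simeq N/3$. This exceeds the range of the truncated series by the factor $2e/3\approx1.81$, and no reconstruction from the moments alone can go further. Explicit bounds reach this limit and attain the optimal error exponent above it.

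The bounds hold for every state and at every order. Their optimality is an asymptotic statement, which we proved for large displacements of sources with a bounded photon number. At such displacements the moments must also be known with exponentially high precision, a requirement that applies to every reconstruction that assumes no model of the state.

## References

[1] K. Banaszek and K. Wódkiewicz. *Phys. Rev. Lett.* 76, 4344 (1996).

[2] S. Wallentowitz and W. Vogel. *Phys. Rev. A* 53, 4528 (1996).

[3] M. Avenhaus, K. Laiho, M. V. Chekhova and C. Silberhorn. *Phys. Rev. Lett.* 104, 063602 (2010).

[4] K. Laiho, M. Avenhaus and C. Silberhorn. Characteristics of displaced single photons attained via higher order factorial moments. arXiv:1203.4417 (2012).

[5] K. Laiho, T. Dirmeier, M. Schmidt, S. Reitzenstein and C. Marquardt. Measuring higher-order photon correlations of faint quantum light: a short review. arXiv:2109.01437 (2021).

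[6] B. Gulyak, B. Melcher and J. Wiersig. Determination of the full statistics of quantum observables using the maximum entropy method. arXiv:1806.04403 (2018).

[7] P. Heinzel and R. Sondenheimer. Exploiting higher-order correlation functions for photon-statistics-based characterization and reconstruction of arbitrary Gaussian states. arXiv:2510.09083 (2025).

[8] P. Grünwald. Nonquantum information gain from higher-order correlation functions. arXiv:1905.10557 (2019).

[9] J. Fiurášek. Fundamental limits on determination of photon number statistics from measurements with multiplexed on/off detectors. arXiv:2503.17480 (2025).

[10] J. Galambos and I. Simonelli. *Bonferroni-type Inequalities with Applications*. Springer (1996).

[11] A. Prékopa. Boole–Bonferroni inequalities and linear programming. *Oper. Res.* 36, 145 (1988).

[12] A. Selberg. Lectures on sieves. In *Collected Papers*, Vol. II. Springer (1991).

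[13] Z. E. Brady. *Sieves and Iteration Rules*. PhD thesis, Stanford University (2017).

[14] R. Peled, A. Yadin and A. Yehudayoff. The maximal probability that k-wise independent bits are all 1. *Random Struct. Algorithms* 38, 502 (2011).

[15] F. A. M. de Oliveira, M. S. Kim, P. L. Knight and V. Bužek. *Phys. Rev. A* 41, 2645 (1990).

[16] F. W. J. Olver et al. (eds). *NIST Handbook of Mathematical Functions*, Secs. 10.19(ii) and 10.20. Cambridge University Press (2010).
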